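\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{Linked Boundary Conditions by the Method of Images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A density on $[0,1]$ whose endpoint values have a known ratio can be estimated by running the heat equation, with linked boundary conditions, from the empirical measure. Colbrook, Botev, Kuritz and MacNamara proved that this non-self-adjoint problem is well posed for measure data, and gave integral and series formulas for its solution. Their argument uses the unified transform, residue calculus and the expansion theory of Birkhoff regular operators. We give a short elementary proof of the full result. The solution is the Gaussian convolution of an explicit sum of translates and reflections of the data, with linearly growing weights. One algebraic identity gives both uniqueness and the series formula, and the integral formula amounts to summing a geometric series. The same sum yields sharp two-sided bounds on the kernel without a maximum principle, as well as the consistency and the asymptotic bias and variance of the estimator.
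\end{abstract}

\noindent\textit{Keywords:} density estimation, diffusion, linked boundary conditions, method of images, boundary bias.

\section{Introduction and Background}

Let $X_1,\ldots,X_n$ be independent observations with common density $f_X$. The Gaussian kernel density estimator of $f_X$ is the convolution $h_t*f_0$, where
\begin{equation}\label{empirical}
h_t(x)=\frac{e^{-x^2/(2t)}}{\sqrt{2\pi t}},\qquad f_0=\frac1n\sum_{i=1}^n\delta_{X_i}.
\end{equation}
It solves the heat equation on $\R$. When $f_X$ is supported on $[0,1]$, one can instead solve the heat equation on that interval and use the boundary conditions to encode what is known about the endpoints \cite{BGK}. Colbrook, Botev, Kuritz and MacNamara \cite{CBKM} did this for the constraint
\[
f_X(0)=rf_X(1),\qquad r\ge0,
\]
which arises with $r=2$ from cell division. Their main result, on which the rest of their analysis is built, is that the resulting problem is well posed for measure data and has explicit integral and series solutions. It is stated as Theorems 1 and 2 of \cite{CBKM}, which share one proof.

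The difficulty is that for $r\neq1$ the spatial operator has Jordan blocks, so its eigenfunctions are not complete. Three lines of earlier work are relevant.
\begin{enumerate}[label=(\alph*)]
\item \emph{Transforms and generalized eigenfunctions.} Ionkin \cite{Ionkin} treated classical solutions for $r=0$ by a biorthogonal expansion. In \cite{CBKM}, the unified transform produces a contour integral, residues at double poles turn it into a series, and the series is rewritten through the periodic heat kernel and its derivative in order to let $t\downarrow0$. Uniqueness rests on a uniform expansion theorem for the adjoint problem, for which \cite{MM} is cited. This is the only proof of the full result that we know of.
\item \emph{Reflection about the midpoint.} Orazov and Sadybekov \cite{OS,Sadybekov} obtain classical solutions for a class of boundary conditions containing ours by solving for the even and odd parts in succession. Boulton, Farmakis and Pelloni \cite{BFP} express the solution of a Schr\"odinger problem with linked conditions through four periodic solutions and reflected data. They start from a basis of eigenfunctions, which is not available here.
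\item \emph{Images.} Kelvin's method extends the data to $\R$ in such a way that the free evolution obeys the boundary conditions. Bobrowski \cite{Bobrowski} developed it into a tool for proving well-posedness. Bobrowski and Mugnolo \cite{BM} applied it to a different pair of conditions coupling the two endpoints, with an extension defined recursively. They observed that conservation of mass corresponds to periodicity of the symmetrized extension, a property that our extension shares.
\end{enumerate}

This article follows route (c). For linked conditions the extension can be written in one line, see \eqref{images}. Once it is taken as the starting point, existence, regularity and every mode of convergence to the data reduce to familiar properties of Gaussian convolution. For uniqueness we test against generalized eigenfunctions of the adjoint, as is done in \cite{CBKM}, but we replace the expansion theorem by the one-line identity \eqref{split}, a weighted version of the splitting in (b). That identity also gives the series formula. Beyond calculus and basic integration theory, we use only that $h_t$ is an approximate identity and that trigonometric polynomials are dense in the continuous periodic functions. Cauchy's theorem is needed only for the formula that is itself a contour integral, and no residue is computed.

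Section \ref{model} states the main result, followed by the consistency and positivity of the estimator. Section \ref{asymptotics} treats its bias and variance. Theorems \ref{wellposed}--\ref{amise} are due to \cite{CBKM} and are numbered as there. Our contribution is their proofs, together with the image form \eqref{imagerep} of the solution and the kernel bound of Proposition \ref{bounds}. We do not revisit the numerical methods of \cite{CBKM} or its comparisons with other estimators. The proofs are collected in the appendices, and that of the main result is contained entirely in Appendix \ref{mainproof}.

\section{The Linked--Boundaries Model and Its Images}\label{model}

Fix $r\ge0$. The problem to be solved is
\begin{equation}\label{pde}
\frac{\partial f}{\partial t}=\frac12 f_{xx},\qquad f(0,t)=rf(1,t),\qquad f_x(0,t)=f_x(1,t),
\end{equation}
for $x\in[0,1]$ and $t>0$, with initial data $f_0$. Let $M([0,1])$ be the space of finite Borel measures on $[0,1]$, not necessarily positive. We write $\mu(g)=\int g\,d\mu$, denote total variation by $\|\mu\|$, and identify an integrable function $u$ with the measure $u\,dx$.

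\begin{definition}[Test Functions]
$\mathcal F(r)$ is the set of $g\in C^\infty([0,1])$ with $g(1)=g(0)$ and $g'(1)=rg'(0)$.
\end{definition}

\begin{definition}[Weak Solution]
A family $(\mu_t)_{0\le t<T}$ in $M([0,1])$ is a weak solution of \eqref{pde} with data $f_0$ if $\mu_0=f_0$, if $t\mapsto\mu_t(g)$ is continuous on $[0,T)$ for every $g\in C([0,1])$, and if for every $g\in\mathcal F(r)$ this function is differentiable on $(0,T)$ with
\begin{equation}\label{weak}
\frac{d}{dt}\mu_t(g)=\frac12\mu_t(g'').
\end{equation}
\end{definition}

\begin{theorem}[Well-Posedness]\label{wellposed}
Let $T\in(0,\infty]$, and let $f_0\in M([0,1])$ satisfy $f_0(\{0\})=rf_0(\{1\})$. Then \eqref{pde} has exactly one weak solution on $[0,T)$ with data $f_0$. For $t>0$ it is a function $f(x,t)$, smooth in $t$ and real analytic in $x$. Moreover:
\begin{enumerate}
\item If $f_0\in C([0,1])$, then $f(x,t)\to f_0(x)$ as $t\downarrow0$ for each $x\in(0,1)$. If also $f_0(0)=rf_0(1)$, the convergence is uniform on $[0,1]$.
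\item If $f_0\in L^p([0,1])$ with $1\le p<\infty$, then $f(\cdot,t)\to f_0$ in $L^p$ as $t\downarrow0$, and $f$ is the only weak solution in $C([0,T);L^p([0,1]))$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix \ref{mainproof}.
\end{proof}

\subsection{Solution formulas and consistency at the boundaries}

Put
\[
\gamma=\frac{1-r}{1+r},\qquad\text{so that}\qquad 1+\gamma=\frac{2}{1+r},\qquad 1-\gamma=\frac{2r}{1+r}.
\]
For any two numbers $\alpha,\beta$ we then have
\begin{equation}\label{link}
\alpha=r\beta\quad\Longleftrightarrow\quad\beta-\alpha=\gamma(\alpha+\beta).
\end{equation}
Define $(Ru)(x)=u(1-x)$ and $(\tau_ju)(x)=u(x-j)$, and let $R$ and $\tau_j$ act on measures by the corresponding push-forwards. Regard $f_0$ as a measure on $\R$ that vanishes outside $[0,1]$. Its \emph{images} $F_j$ and their sum $F$ are
\begin{equation}\label{images}
F_j=\tau_j(f_0+\gamma j\sigma),\qquad F=\sum_{j\in\Z}F_j,\qquad\text{where }\sigma=f_0+Rf_0.
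\end{equation}
Thus $F_0=f_0$, and $F_j$ is supported in $[j,j+1]$. When $r=1$, $F$ is the periodic extension of $f_0$.

\begin{theorem}[Image, Integral and Series Representations]\label{representations}
For $x\in[0,1]$ and $t>0$, the solution in Theorem \ref{wellposed} is given by each of the following formulas.

\medskip\noindent\textbf{Image representation:}
\begin{equation}\label{imagerep}
f(x,t)=(h_t*F)(x)=\sum_{j\in\Z}\int h_t(x-y)\,dF_j(y).
\end{equation}

\noindent\textbf{Integral representation:}
\begin{equation}\label{integralrep}
\begin{split}
2\pi f(x,t)={}&\int_{\R}e^{ikx-k^2t/2}\hat f_0(k)\,dk\\
&-\int_{\partial D^+}\frac{e^{ikx-k^2t/2}}{\Upsilon(k)}\Big\{\hat f_0(k)[(1+r)e^{ik}-2r]+\hat f_0(-k)(1-r)e^{-ik}\Big\}dk\\
&-\int_{\partial D^-}\frac{e^{ik(x-1)-k^2t/2}}{\Upsilon(k)}\Big\{\hat f_0(k)[2e^{ik}-(1+r)]+\hat f_0(-k)(1-r)\Big\}dk,
\end{split}
\end{equation}
where $\hat\mu(k)=\int e^{-iky}d\mu(y)$ and $\Upsilon(k)=2(1+r)(\cos k-1)$. The contour $\partial D^\pm$ is the boundary of the sector $D^\pm=\{\pm\operatorname{Im}k>0,\ \operatorname{Re}k^2<0\}$, oriented with the sector on its left and indented into the sector near $0$. Integrals along it are limits of integrals over $|k|\le\rho$ as $\rho\to\infty$.

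\medskip\noindent\textbf{Series representation:}
\begin{equation}\label{seriesrep}
\begin{split}
f(x,t)={}&\frac{2\hat c_0(0)}{1+r}\phi_0(x)+\frac{4}{1+r}\sum_{m\ge1}e^{-k_m^2t/2}\Big\{\hat c_0(k_m)\phi_m(x)\\
&\qquad+\big[\hat s_0(k_m)-(1-r)\hat s_1(k_m)-(1-r)k_mt\,\hat c_0(k_m)\big]\sin(k_mx)\Big\},
\end{split}
\end{equation}
where $k_m=2\pi m$, $\phi_m(x)=(r+(1-r)x)\cos(k_mx)$ and
\[
\hat c_0(k)=\int\cos(ky)\,df_0(y),\quad \hat s_0(k)=\int\sin(ky)\,df_0(y),\quad \hat s_1(k)=\int y\sin(ky)\,df_0(y).
\]
\end{theorem}

\begin{proof}
See Appendix \ref{mainproof}.
\end{proof}

The proof shows that the three terms of \eqref{integralrep} come from the data, the images on its left and the images on its right. Written out, \eqref{imagerep} says that $f(x,t)=\int K(r;x,y,t)\,df_0(y)$, with
\begin{equation}\label{kernel}
K(r;x,y,t)=\sum_{j\in\Z}\big[(1+\gamma j)\,h_t(x-y-j)+\gamma j\,h_t(x+y-1-j)\big].
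\end{equation}

\begin{remark}
The expression for $K$ in terms of the periodic heat kernel and its derivative, reached in \cite[Appendix A.3]{CBKM}, collapses to \eqref{kernel} on substituting $th_t'(z)=-zh_t(z)$. The weights $1\pm\gamma$ and $\pm\gamma$ of the nearest images are those in Walsh's transition density for skew Brownian motion \cite{Walsh,Lejay}. Neither fact is used below.
\end{remark}

The \emph{linked estimator} is the solution $f$ whose data is the empirical measure in \eqref{empirical}. Almost surely this measure has no atom at $0$ or $1$, so Theorem \ref{wellposed} applies.

\begin{theorem}[Consistency up to the Boundaries]\label{consistency}
Let $f_X\in C([0,1])$ with $f_X(0)=rf_X(1)$. Then the linked estimator satisfies $\E f(\cdot,t)\to f_X$ uniformly on $[0,1]$ as $t\downarrow0$. If $f_X$ is also Lipschitz, in particular if it is $C^1$, there is a constant $C=C(f_X)$ such that
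\[
|\E f(x',t)-f_X(x)|\le C\big(\sqrt t+|x'-x|\big)\qquad\text{for all }x,x'\in[0,1],\ t>0.
\]
\end{theorem}

\begin{proof}
See Appendix \ref{consistencyproof}.
\end{proof}

\subsection{Non-negativity and conservation of mass}

Some weights in \eqref{kernel} are negative when $r\ne1$. Nevertheless, $K$ is bounded above and below by multiples of the periodic heat kernel $P_t(z)=\sum_{j\in\Z}h_t(z-j)$.

\begin{proposition}[Two-Sided Kernel Bound]\label{bounds}
For $x,y\in[0,1]$ and $t>0$,
\[
(1-|\gamma|)P_t(x-y)\le K(r;x,y,t)\le(1+|\gamma|)P_t(x-y),
\]
and each bound is attained at $x=0$ or $x=1$.
\end{proposition}

\begin{proof}
See Appendix \ref{positivityproof}.
\end{proof}

Since $P_t$ has integral $1$ over a period, any measurable data with $0\le a\le f_0\le b$ give $(1-|\gamma|)a\le f\le(1+|\gamma|)b$. For continuous data with $f_0(0)=rf_0(1)$, this is \cite[Proposition 1]{CBKM}.

\begin{theorem}[The Estimator Is a Probability Density]\label{density}
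If $f_0$ in Theorem \ref{wellposed} is a probability measure, then $f(\cdot,t)\ge0$ and $\int_0^1f(x,t)\,dx=1$ for all $t>0$.
\end{theorem}

\begin{proof}
See Appendix \ref{positivityproof}.
\end{proof}

\section{Asymptotic Properties}\label{asymptotics}

By \eqref{imagerep}, the bias of the linked estimator is the error of ordinary Gaussian smoothing, applied to the extension of $f_X$. The condition $f_X(0)=rf_X(1)$ makes this extension continuous, and it has corners exactly when $f_X'(0)\ne f_X'(1)$. This accounts for the two rates below.

\begin{theorem}[Asymptotic Bias and Variance]\label{amise}
Let $f_X\in C^2([0,1])$ with $f_X(0)=rf_X(1)$, put $\Delta=f_X'(1)-f_X'(0)$, and let $t=t_n\to0$ as $n\to\infty$. The linked estimator has the following properties.
\begin{enumerate}
\item $\displaystyle\int_0^1\operatorname{Var}f(x,t)\,dx\sim\frac{1}{2n\sqrt{\pi t}}$.
\item If $\Delta=0$, then $\displaystyle\int_0^1[\E f(x,t)-f_X(x)]^2dx\sim\frac{t^2}{4}\int_0^1f_X''(x)^2dx$.
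\item If $\Delta\ne0$, then $\displaystyle\int_0^1[\E f(x,t)-f_X(x)]^2dx\sim t^{3/2}\,\frac{4-2\sqrt2}{3\sqrt\pi}\,\frac{1+r^2}{(1+r)^2}\,\Delta^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix \ref{amiseproof}.
\end{proof}

\section{Conclusion}

The linked estimator is the Gaussian kernel estimator of an enlarged, weighted sample. Each observation $y$ is replaced by the points $y+j$ and $1-y+j$, $j\in\Z$, with weights $1+\gamma j$ and $\gamma j$. This description gives the well-posedness of the model, its solution formulas and its statistical properties without any spectral theory of non-self-adjoint operators. The assumption $r\ge0$ matters for positivity, but the proof of Theorems \ref{wellposed} and \ref{representations} holds as written for every complex $r\ne-1$.

\appendix

\section{Proofs of Results in Section \ref{model}}

\subsection{Proof of Theorems \ref{wellposed} and \ref{representations}}\label{mainproof}

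Define $f$ by \eqref{imagerep} for all $x\in\R$ and $t>0$.

\medskip\noindent\textbf{Step 1: the equation and the boundary conditions.}
Since $\|F_j\|\le C(1+|j|)$, the series \eqref{imagerep} converges locally uniformly for complex $x$ and $t$ with $\operatorname{Re}t>0$. Hence $f$ is analytic in $(x,t)$, can be differentiated term by term, and solves the heat equation.

Shifting the index in \eqref{images} gives $\tau_{-1}F-F=\gamma\sum_j\tau_j\sigma$. From $R\tau_j=\tau_{-j}R$ and $R\sigma=\sigma$ we get $RF=\sum_j\tau_j(Rf_0-\gamma j\sigma)$, so $F+RF=\sum_j\tau_j\sigma$. Thus $\tau_{-1}F-F=\gamma(F+RF)$. Convolution with $h_t$ commutes with $\tau_{-1}$ and $R$, and therefore
\[
f(x+1,t)-f(x,t)=\gamma\,[f(x,t)+f(1-x,t)],\qquad x\in\R.
\]
At $x=0$ this says $f(0,t)=rf(1,t)$, by \eqref{link}. Its derivative at $x=0$ says $(1+\gamma)[f_x(1,t)-f_x(0,t)]=0$, and $1+\gamma\neq0$. So $f$ satisfies \eqref{pde}. For $g\in\mathcal F(r)$ the boundary term $[f_xg-fg']_0^1$ then vanishes, and two integrations by parts give \eqref{weak}.

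\medskip\noindent\textbf{Step 2: the initial condition.}
Let $G=F_{-1}+F_0+F_1$. Every other image $F_j$ lies at distance at least $|j|-1\ge1$ from $[0,1]$, so
\begin{equation}\label{three}
f(x,t)=(h_t*G)(x)+O(e^{-1/(4t)})\qquad\text{uniformly for }x\in[0,1],\ 0<t\le1.
\end{equation}
Write $\alpha=f_0(\{0\})$ and $\beta=f_0(\{1\})$. The measure $G$ equals $f_0$ on $(0,1)$, and by \eqref{link},
\[
G(\{0\})=\alpha+\beta-\gamma(\alpha+\beta)=2\alpha,\qquad G(\{1\})=\alpha+\beta+\gamma(\alpha+\beta)=2\beta.
\]
For $g\in C([0,1])$, the integral $\int_0^1g(x)h_t(x-y)\,dx$ is bounded by $\|g\|_\infty$. As $t\downarrow0$ it tends to $g(y)$ for $y\in(0,1)$, to $g(y)/2$ for $y\in\{0,1\}$, and to $0$ elsewhere. Integrating against $G$ and using dominated convergence, we obtain $\int_0^1g(x)f(x,t)\,dx\to f_0(g)$. So $f$, restricted to $[0,1]$, is a weak solution with data $f_0$.

If $f_0$ is a function, then $G$ is the function that vanishes outside $[-1,2]$ and is given there by
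\begin{equation}\label{G}
G(x)=\begin{cases}
(1-\gamma)f_0(x+1)-\gamma f_0(-x),&-1\le x<0,\\
f_0(x),&0\le x\le1,\\
(1+\gamma)f_0(x-1)+\gamma f_0(2-x),&1<x\le2.
\end{cases}
\end{equation}
If $f_0\in L^p$, then $G\in L^p(\R)$, so $h_t*G\to G$ in $L^p$. If $f_0$ is continuous, then $G$ is bounded, so $h_t*G\to G$ locally uniformly on every open interval where $G$ is continuous. One such interval is $(0,1)$. When $f_0(0)=rf_0(1)$, another is $(-1,2)$, because \eqref{link} gives $G(0-)=f_0(0)$ and $G(1+)=f_0(1)$. Together with \eqref{three}, this proves all the convergence statements of Theorem \ref{wellposed}. It also shows that $f\in C([0,T);L^p)$ when $f_0\in L^p$.

\medskip\noindent\textbf{Step 3: uniqueness and the series.}
Let $\mu$ be any weak solution with data $f_0$, and put $\ell(x)=\phi_0(1-x)=1-(1-r)x$. For $m\ge0$, the functions $\cos(k_mx)$ and $\ell(x)\sin(k_mx)$ belong to $\mathcal F(r)$. Let $a_m(t)$ and $b_m(t)$ be their integrals against $\mu_t$. By \eqref{weak},
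\[
a_m'=-\tfrac12k_m^2a_m,\qquad b_m'=-\tfrac12k_m^2b_m-(1-r)k_ma_m.
\]
Since $a_m$ and $b_m$ are continuous at $t=0$, it follows that
\begin{equation}\label{ab}
\begin{split}
a_m(t)&=e^{-k_m^2t/2}\,\hat c_0(k_m),\\
b_m(t)&=e^{-k_m^2t/2}\big[\hat s_0(k_m)-(1-r)\hat s_1(k_m)-(1-r)k_mt\,\hat c_0(k_m)\big].
\end{split}
\end{equation}
Now $\phi_0+\ell=1+r$ and $R(\ell\mu_t)=\phi_0\,R\mu_t$, so
\begin{equation}\label{split}
(1+r)\mu_t=\phi_0U_t+V_t,\qquad\text{where }U_t=\mu_t+R\mu_t,\quad V_t=\ell\mu_t-R(\ell\mu_t).
\end{equation}
The reflection $R$ fixes $\cos(k_mx)$ and changes the sign of $\sin(k_mx)$. Hence
\[
U_t(\cos k_mx)=2a_m(t),\qquad V_t(\sin k_mx)=2b_m(t),\qquad U_t(\sin k_mx)=V_t(\cos k_mx)=0.
\]
Thus $f_0$ determines all the Fourier coefficients of $U_t$ and $V_t$. By the density of trigonometric polynomials it determines these measures on $(0,1)$, and by \eqref{split} it determines $\mu_t$ on $(0,1)$.

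The difference of two weak solutions therefore has the form $\lambda_0(t)\delta_0+\lambda_1(t)\delta_1$. The function $g(x)=x^2(1-x)^3$ lies in $\mathcal F(r)$, vanishes at both endpoints, and has $g''(0)=2$ and $g''(1)=0$. With this $g$, equation \eqref{weak} for the difference reads $0=\lambda_0(t)$. With $Rg$ it reads $0=\lambda_1(t)$. This proves uniqueness among all weak solutions, and in particular in $C([0,T);L^p)$. Theorem \ref{wellposed} and \eqref{imagerep} are established.

For $t>0$ we now know that $U_t$ and $V_t$ are continuous functions on $[0,1]$. Their Fourier series converge uniformly by \eqref{ab}, so on $[0,1]$
\[
U_t(x)=2a_0(t)+4\sum_{m\ge1}a_m(t)\cos(k_mx),\qquad V_t(x)=4\sum_{m\ge1}b_m(t)\sin(k_mx).
\]
Substituting these into \eqref{split} gives \eqref{seriesrep}.

\medskip\noindent\textbf{Step 4: the integral.}
Put $q=e^{ik}$. Then
\[
\Upsilon=(1+r)\frac{(1-q)^2}{q},\qquad\hat\sigma(k)=\hat f_0(k)+q^{-1}\hat f_0(-k),\qquad\hat F_j=q^{-j}(\hat f_0+\gamma j\hat\sigma).
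\]
The expressions in braces in \eqref{integralrep}, along $\partial D^+$ and $\partial D^-$ respectively, are
\[
B_+=(1+r)\big[(q-1)\hat f_0+\gamma\hat\sigma\big],\qquad B_-=(1+r)\big[(q-1)\hat f_0+\gamma q\hat\sigma\big].
\]
Summing the geometric series and its derivative, we find
\begin{align*}
-\frac{B_+}{\Upsilon}&=\frac{q}{1-q}\hat f_0-\frac{\gamma q}{(1-q)^2}\hat\sigma=\sum_{j<0}\hat F_j&&(\operatorname{Im}k>0),\\
\frac{B_-}{q\Upsilon}&=\frac{1}{q-1}\hat f_0+\frac{\gamma q}{(q-1)^2}\hat\sigma=\sum_{j>0}\hat F_j&&(\operatorname{Im}k<0).
\end{align*}
With $W(k)=e^{ikx-k^2t/2}$, the right side of \eqref{integralrep} is therefore
\begin{equation}\label{leftright}
\int_\R W\hat F_0\,dk+\int_{\partial D^+}W\sum_{j<0}\hat F_j\,dk-\int_{\partial D^-}W\sum_{j>0}\hat F_j\,dk.
\end{equation}
Choose $\eta>0$ such that $\partial D^\pm$ lies in the half-plane $\pm\operatorname{Im}k\ge\eta$. In that half-plane, for $x\in[0,1]$ and $\mp j>0$, the location of the support of $F_j$ gives
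\[
|e^{ikx}\hat F_j(k)|\le\|F_j\|\,e^{-\eta(|j|-1)}.
\]
So each series, multiplied by $e^{ikx}$, converges uniformly and is bounded there. On an arc of $|k|=\rho$ joining $\partial D^\pm$ to the line $\R\pm i\eta$, the integral of $|e^{-k^2t/2}|$ is at most
\[
\int_0^{\pi/4}e^{-\rho^2t\cos(2\theta)/2}\rho\,d\theta\le\frac{\pi}{2\rho t},
\]
because $\cos2\theta\ge1-4\theta/\pi$. By Cauchy's theorem we may thus replace $\partial D^\pm$ by $\R\pm i\eta$, and then integrate term by term. The contour $\partial D^-$ runs from right to left, which cancels the minus sign in \eqref{leftright}. Finally, $\int e^{ikz-k^2t/2}dk=2\pi h_t(z)$ along every horizontal line. By Fubini's theorem, \eqref{leftright} equals $2\pi\sum_j(h_t*F_j)(x)=2\pi f(x,t)$. \qed

\subsection{Proof of Theorem \ref{consistency}}\label{consistencyproof}

The mean $\E f(x,t)=\int_0^1K(r;x,y,t)f_X(y)\,dy$ is the solution with data $f_X$. The first claim is therefore part 1 of Theorem \ref{wellposed}.

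Suppose that $f_X$ is Lipschitz, and form $G$ from $f_X$ by \eqref{G}. Then $G$ is Lipschitz on $[-1,2]$ and bounded on $\R$, so $|G(x+z)-G(x)|\le C|z|$ for all $x\in[0,1]$ and $z\in\R$. Integrating against $h_t(z)$ and using \eqref{three} gives $|\E f(x,t)-f_X(x)|\le C\sqrt t$ for $t\le1$. The same holds for $t\ge1$, where $\E f$ is bounded by \eqref{seriesrep}. Apply this at $x'$ and add $|f_X(x')-f_X(x)|\le C|x'-x|$. \qed

\subsection{Proof of Proposition \ref{bounds} and Theorem \ref{density}}\label{positivityproof}

By \eqref{kernel}, $K=P_t(x-y)+\gamma L(x,y)$, where
\[
L(x,y)=\sum_jj\,h_t(x-y-j)+\sum_jj\,h_t(x+y-1-j).
\]
Replacing $j$ by $-j-1$ in the second sum gives
\[
P_t(x-y)+L(x,y)=\sum_j(j+1)\big[h_t(x-(y+j))-h_t(x+(y+j))\big].
\]
We use the inequality $h_t(x-z)\ge h_t(x+z)$ for $x,z\ge0$, familiar from the Dirichlet problem on a half-line. For $j\ge0$ we have $y+j\ge0$, and both factors of the summand are non-negative. For $j\le-1$ we have $y+j\le0$, and both are non-positive. Hence $L(x,y)\ge-P_t(x-y)$, with equality at $x=0$. Replacing $j$ by $-j$ shows that $L(1-x,1-y)=-L(x,y)$. Since $P_t$ is even, it follows that $L(x,y)\le P_t(x-y)$, with equality at $x=1$. This proves the proposition.

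For $r\ge0$ we have $|\gamma|\le1$, so $K\ge0$. Mass is conserved by \eqref{weak} with $g=1$. This proves Theorem \ref{density}. \qed

\section{Proof of Theorem \ref{amise}}\label{amiseproof}

Write $h=h_1$, let $\|\cdot\|_2$ be the norm of $L^2([0,1])$, and assume that $t\le1$.

\medskip\noindent\textbf{Variance.} By independence,
\[
n\int_0^1\operatorname{Var}f(x,t)\,dx=\int_0^1\|K(r;\cdot,y,t)\|_2^2\,f_X(y)\,dy-\|\E f(\cdot,t)\|_2^2.
\]
Proposition \ref{bounds} shows that the last term is bounded, and that $\|K(r;\cdot,y,t)\|_2^2\le4\max P_t\le C/\sqrt t$. For fixed $y\in(0,1)$, the Gaussians in \eqref{kernel} with $j\ne0$ are centered at a positive distance from $[0,1]$. Hence $K(r;\cdot,y,t)-h_t(\cdot-y)\to0$ uniformly on $[0,1]$, and
\[
\sqrt t\,\|K(r;\cdot,y,t)\|_2^2\to\int_\R h^2=\frac1{2\sqrt\pi}.
\]
Dominated convergence gives part 1.

\medskip\noindent\textbf{Bias.} Form $G$ from $f_X$ by \eqref{G}. It is continuous and piecewise $C^2$ on $[-1,2]$, with
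\[
G'(0-)=f_X'(0)+(1-\gamma)\Delta,\qquad G'(1+)=f_X'(1)-(1+\gamma)\Delta.
\]
We remove the two corners by setting
\[
H(x)=G(x)+\Delta\big[(1-\gamma)(-x)_++(1+\gamma)(x-1)_+\big].
\]
The function $H$ equals $f_X$ on $[0,1]$, has a Lipschitz derivative on $[-1,2]$, and grows at most linearly on $\R$. Thus $|H(x+z)-H(x)-zH'(x)|\le Cz^2$ for $x\in[0,1]$ and $z\in\R$. It follows that
\[
\frac{(h_t*H)(x)-H(x)}{t}=\int_\R\frac{H(x+\sqrt t\,z)-H(x)-\sqrt t\,zH'(x)}{t}\,h(z)\,dz
\]
is uniformly bounded, and by dominated convergence it tends to $f_X''(x)/2$ for $x\in(0,1)$. Put $\psi(u)=\int_u^\infty(z-u)h(z)\,dz$. Convolving the two corner terms with $h_t$ and using \eqref{three}, we obtain
\begin{equation}\label{bias}
\E f(x,t)-f_X(x)=-\Delta\sqrt t\Big[(1-\gamma)\psi\Big(\frac{x}{\sqrt t}\Big)+(1+\gamma)\psi\Big(\frac{1-x}{\sqrt t}\Big)\Big]+t\,w(x,t),
\end{equation}
where $w$ is bounded and $w(x,t)\to f_X''(x)/2$ on $(0,1)$.

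If $\Delta=0$, part 2 follows by dominated convergence. (If $f_X''\equiv0$, then $f_X$ is a stationary solution and both sides in part 2 vanish.)

If $\Delta\ne0$, the last term of \eqref{bias} has norm $O(t)=o(t^{3/4})$. The product of the two $\psi$ terms is exponentially small, because $\max(x,1-x)\ge1/2$. After rescaling, the integrated squared bias is therefore asymptotic to
\[
t^{3/2}\Delta^2\big[(1-\gamma)^2+(1+\gamma)^2\big]I=t^{3/2}\Delta^2\,\frac{4(1+r^2)}{(1+r)^2}\,I,\qquad I=\int_0^\infty\psi^2.
\]
To evaluate $I$, note that $\psi=h+u\psi'$, $\psi''=h$, $\psi'(0)=-1/2$ and $h'=-uh$. Multiplying the first relation by $\psi$ and integrating by parts gives $I=\int_0^\infty h\psi-I/2$. Hence
\[
\frac32I=\int_0^\infty h^2-\int_0^\infty h'\psi'=2\int_0^\infty h^2-\frac{h(0)}2=\frac{2-\sqrt2}{4\sqrt\pi}.
\]
So $4I=(4-2\sqrt2)/(3\sqrt\pi)$, which gives part 3. \qed

\begin{thebibliography}{99}

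\bibitem{Bobrowski} A. Bobrowski, Lord Kelvin's method of images in semigroup theory, \emph{Semigroup Forum} 81 (2010), 435--445.

\bibitem{BM} A. Bobrowski and D. Mugnolo, On moments-preserving cosine families and semigroups in $C[0,1]$, \emph{J. Evol. Equ.} 13 (2013), 715--735; arXiv:1212.4416.

\bibitem{BGK} Z. I. Botev, J. F. Grotowski and D. P. Kroese, Kernel density estimation via diffusion, \emph{Ann. Statist.} 38 (2010), 2916--2957.

\bibitem{BFP} L. Boulton, G. Farmakis and B. Pelloni, Beyond periodic revivals for linear dispersive PDEs, \emph{Proc. R. Soc. A} 477 (2021); arXiv:2103.01663.

\bibitem{CBKM} M. J. Colbrook, Z. I. Botev, K. Kuritz and S. MacNamara, Kernel density estimation with linked boundary conditions, \emph{Stud. Appl. Math.} 145 (2020), 357--396; arXiv:1809.07735.

\bibitem{Ionkin} N. I. Ionkin, The solution of a certain boundary value problem of the theory of heat conduction with a nonclassical boundary condition, \emph{Differ. Uravn.} 13 (1977), 294--304.

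\bibitem{Lejay} A. Lejay, On the constructions of the skew Brownian motion, \emph{Probab. Surv.} 3 (2006), 413--466.

\bibitem{MM} R. Mennicken and M. M\"oller, \emph{Non-Self-Adjoint Boundary Eigenvalue Problems}, North-Holland, 2003.

\bibitem{OS} I. Orazov and M. A. Sadybekov, On a class of problems of determining the temperature and density of heat sources given initial and final temperature, \emph{Sibirsk. Mat. Zh.} 53 (2012), 180--186.

\bibitem{Sadybekov} M. A. Sadybekov, Initial-boundary value problem for a heat equation with not strongly regular boundary conditions, in \emph{Functional Analysis in Interdisciplinary Applications}, Springer, 2017.

\bibitem{Walsh} J. B. Walsh, A diffusion with a discontinuous local time, \emph{Ast\'erisque} 52--53 (1978), 37--45.

\end{thebibliography}

\end{document}
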